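\documentclass{amsart}
\usepackage{enumerate,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}

\begin{document}

\title[Optimal distributional Burkholder-Gundy inequalities]{Optimal distributional Burkholder-Gundy inequalities for noncommutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Given a decreasing function $f$, we find all decreasing functions $g$ such that every noncommutative martingale whose limit has singular value function at most $f$ splits into two martingales whose column and row square functions have singular value functions at most a multiple of $g$. The answer is a single inequality in two variables. It extends the distributional Burkholder-Gundy inequality of Jiao, Sukochev, Wu and Zanin to the range below $L_2$, with the Calder\'on operator as a pointwise bound. It also shows that splitting lowers the growth of the $L_p$ constant from $p$ to $\sqrt p$, and that one splitting cannot in general satisfy both the weak type and the sub-Gaussian estimate.
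\end{abstract}

\maketitle

\section{Introduction}

This paper determines which distributions can serve as bounds for the square functions of a noncommutative martingale. Let $(\M,\tau)$ be a semifinite von Neumann algebra with a filtration $(\M_k)_{k\geq0}$ and conditional expectations $(\E_k)_{k\geq0}$. For $x\in(L_1+L_\infty)(\M)$ put $d_kx=\E_kx-\E_{k-1}x$, where $\E_{-1}=0$, and $dx=(d_kx)_{k\geq0}$. With $\mu$ the singular value function, the column and row square functions of a sequence $y$ are measured by
$$\mu_c(y)=\mu^{\frac12}\Big(\sum_{k\geq0}y_k^*y_k\Big),\qquad \mu_r(y)=\mu^{\frac12}\Big(\sum_{k\geq0}y_ky_k^*\Big).$$
Pisier and Xu \cite{PX} proved that $\|x\|_p$ is equivalent to $\|\mu_c(dx)\|_p+\|\mu_r(dx)\|_p$ for $2\leq p<\infty$. For $p<2$ neither term is controlled by $\|x\|_p$, and the martingale has to be split. The square function estimate which holds on the whole range $1<p<\infty$ is
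$$\inf_{dx=y+z}\big(\|\mu_c(y)\|_p+\|\mu_r(z)\|_p\big)\leq c_p\|x\|_p,\eqno{\rm (BG)}$$
where $y$ and $z$ run over sequences of martingale differences.

Three refinements form the background of our work. We state them with the Ces\`aro operator, its dual and the Calder\'on operator,
$$(Cf)(t)=\frac1t\int_0^tf(s)\,ds,\qquad (C^*f)(t)=\int_t^\infty f(s)\frac{ds}s,\qquad S=C+C^*,$$
and we write $x\in\Lambda_{\log}(\M)$ when $S\mu(x)$ is finite.
\begin{enumerate}[\rm (i)]
\item {[Large $p$]} Junge and Xu \cite{JX} showed that the best constant in the estimate of $\|\mu_c(dx)\|_p$ by $\|x\|_p$ has order $p$ as $p\to\infty$. The commutative order is $\sqrt p$.
\item {[Weak type]} Randrianantoanina \cite{R05} showed that every $x\in(L_1\cap L_2)(\M)$ has a splitting with $\mu_c(t,y)+\mu_r(t,z)\leq c_{\rm abs}\|x\|_1/t$, and that $c_p$ has order $p'=\frac p{p-1}$ as $p\to1$.
\item {[Distributional estimates]} Jiao, Sukochev, Wu and Zanin \cite[Theorem 1.4]{JSWZ} proved the submajorizations
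$$\sigma^2\prec\prec c_{\rm abs}(C^*\mu(x))^2,\qquad \mu^2(x)\prec\prec c_{\rm abs}(C^*\sigma)^2,\eqno{\rm (DBG)}$$
where $\sigma=\mu_c(dx)+\mu_r(dx)$, under assumptions of local square integrability.
\end{enumerate}
For $f=\mu(x)$, the first half of (DBG) gives the pointwise bound
\begin{equation}\label{old}
\mu_c(dx)+\mu_r(dx)\leq c_{\rm abs}\big((Cf^2)^{\frac12}+C^*f\big).
\end{equation}
In contrast with the distributional Stein and martingale transform inequalities of \cite{JSWZ}, this gives nothing in $L_p$ for $p<2$. Extensions of (BG) to symmetric spaces in that range are known (see \cite{Cad,RWX}), but they are norm estimates in spaces lying strictly between $L_1$ and $L_\infty$.

Our main result describes all pointwise bounds for the split square functions.

\begin{thm}\label{main} {\rm [Distributional Burkholder-Gundy criterion]} Let $f,g:(0,\infty)\to[0,\infty)$ be decreasing, with $f\neq0$ right-continuous and integrable on $(0,1)$. The following conditions are equivalent.
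\begin{enumerate}[\rm (i)]
\item There is $K_1$ such that, for every $(\M,\tau)$, every filtration and every $x$ with $\mu(x)\prec\prec f$, there are sequences of martingale differences $y,z$ with
$$dx=y+z,\qquad \mu_c(y)\leq K_1g,\qquad \mu_r(z)\leq K_1g.$$
\item There is $K_2$ such that, for all $0<t\leq u<\infty$,
\begin{equation}\label{crit}
\frac1t\int_0^tf(s)\,ds+\int_t^uf(s)\frac{ds}s+\Big(\int_u^\infty f^2(s)\frac{ds}s\Big)^{\frac12}\leq K_2\Big(g(t)+\sqrt{\frac ut}\,g(u)\Big).
\end{equation}
\end{enumerate}
The best constants $K_1$ and $K_2$ agree up to absolute factors. Condition {\rm (ii)} remains necessary if {\rm (i)} is only required for $\mu(x)\leq f$, with $y$ and $z$ arbitrary sequences.
\end{thm}

Two solutions of \eqref{crit} stand out. Each of them lowers one of the two terms in \eqref{old}, and each applies to operators $x$ for which \eqref{old} is void.

\begin{cor}\label{two} {\rm [Calder\'on and sub-Gaussian bounds]}
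\begin{enumerate}[\rm (i)]
\item For every $x\in\Lambda_{\log}(\M)$ there is a splitting $dx=y+z$ into martingale differences with
$$\mu_c(y)+\mu_r(z)\leq c_{\rm abs}\,S\mu(x).$$
\item If $S\mu^2(x)$ is finite, there is a splitting $dx=y+z$ into martingale differences with
$$\mu_c(y)+\mu_r(z)\leq c_{\rm abs}\big(S\mu^2(x)\big)^{\frac12}.$$
\end{enumerate}
\end{cor}

Part (i) contains the weak type inequality of \cite{R05} for every $x\in L_1(\M)$, without the $L_2$ assumption. Part (ii) shows that the splitting is useful for large $p$ as well, where we know of no earlier bound better than the order $p$ of the trivial splitting.

\begin{cor}\label{order} {\rm [Optimal order]} The best constant $c_p$ in {\rm (BG)} is equivalent to $\max\{p',\sqrt p\}$ for $1<p<\infty$, as in the commutative case.
\end{cor}

For commutative martingales the two improvements can be combined. Cutting $x$ at height $f(t)$ shows that the square function is then dominated by a multiple of $Cf+(C^*f^2)^{1/2}$, which is the case $u=t$ of \eqref{crit}. In general they cannot be combined.

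\begin{cor}\label{nogo} {\rm [Optimality of the Calder\'on operator]} If $\liminf_{u\to\infty}\sqrt u\,g(u)=0$, then condition {\rm (i)} of Theorem \ref{main} holds if and only if $Sf\leq Kg$ for some $K$. In particular, it fails for $f=\chi_{(0,1)}$ and $g=Cf+(C^*f^2)^{1/2}$.
\end{cor}

The theorem also implies the second half of (DBG), see Corollary \ref{upper}. The first half of (DBG) concerns the unsplit square functions and is not a special case of it.

Our splitting depends nonlinearly on $x$, so the extrapolation theorems of \cite{JSWZ} do not apply. As in \cite{R05}, we use triangular truncations along predictable Cuculescu projections. The new point is to truncate each piece of a multilevel Gundy decomposition along a short chain of projections. This keeps the weak type estimate and costs only one logarithm near $t=0$. It is made possible by a formula for the large jumps which is monotone in the level. The sub-Gaussian estimate comes from the opposite triangular truncation, taken along a dual weight, and from a minimax argument. Condition \eqref{crit} is what allows the two constructions to be glued.

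Section \ref{prelim} fixes notation. Sections \ref{weighted} and \ref{atoms} contain the two constructions. The sufficiency of \eqref{crit} is proved in Section \ref{suff} and its necessity in Section \ref{nec}. The corollaries and some inequalities in symmetric spaces are derived in Section \ref{appl}.

\section{Preliminaries}\label{prelim}

The notation $A\lesssim B$ always means $A\leq c_{\rm abs}B$ with an absolute constant. Monotonicity is understood in the weak sense.

\subsection{Singular values and square functions}
We use the standard properties of
$$\mu(t,x)=\inf\{s\geq0:\tau(\chi_{(s,\infty)}(|x|))\leq t\}$$
from \cite{FK}. For decreasing functions, $h\prec\prec f$ means $Ch\leq Cf$. This implies $h\leq Cf$ and $\int(h-\lambda)_+\leq\int(f-\lambda)_+$ for $\lambda>0$.

In a filtration, $\tau$ is semifinite on each $\M_k$ and $\bigcup_k\M_k$ is weak$^*$ dense in $\M$. A sequence $d$ is \emph{adapted} if $d_k\in(L_1+L_\infty)(\M_k)$, and \emph{predictable} if $d_k\in(L_1+L_\infty)(\M_{k-1})$, where $\M_{-1}=\M_0$. A \emph{difference sequence} is an adapted sequence with $\E_{k-1}d_k=0$. We put $\mathring d_k=d_k-\E_{k-1}d_k$ and $\|d\|_p=(\sum_k\|d_k\|_p^p)^{1/p}$.

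The function $\mu_c$ is defined through partial sums:
$$\mu_c(t,d)=\sup_N\mu\Big(t,\sum_{k\leq N}d_k\otimes e_{k0}\Big),\qquad\mu_r(d)=\mu_c(d^*).$$
Since $\mu$ is subadditive and lower semicontinuous for convergence in measure,
\begin{equation}\label{subadd}
\mu_c\Big(\sum_nt_n,\sum_nd^n\Big)\leq\sum_n\mu_c(t_n,d^n)
\end{equation}
whenever $\sum_nd^n$ converges termwise in $L_1+L_\infty$. Also,
\begin{equation}\label{cheb}
\mu_c(t,d)\leq t^{-1}\|d\|_1,\qquad \mu_c(t,d)\leq t^{-\frac12}\|d\|_2.
\end{equation}

\subsection{A scale of norms}
For an adapted sequence $d\subset(L_2+L_\infty)(\M)$ and $t>0$, set
$$\Sigma_N(d)=\sum_{k\leq N}\big(|d_k|^2+\E_{k-1}|d_k|^2\big),\qquad \|d\|_{(t)}^2=\sup_N\frac1t\int_0^t\mu(s,\Sigma_N(d))\,ds,$$
and let $\|d\|_{(0)}^2=\sup_N\|\Sigma_N(d)\|_\infty$. For $t\geq0$, let $\W_t$ be the set of positive $W\in\M$ with $\tau(W)\leq1$ and $t\|W\|_\infty\leq1$. With $\widehat W_k=\E_kW+\E_{k-1}W$, we have
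\begin{equation}\label{dual}
\|d\|_{(t)}^2=\sup_{W\in\W_t}\sum_k\big\|d_k\widehat W_k^{\frac12}\big\|_2^2.
\end{equation}
Thus $\|\cdot\|_{(t)}$ is a countably subadditive norm, and a series which is absolutely convergent in this norm converges termwise in $L_2+L_\infty$. The norm does not increase under left multiplication by adapted contractions. Moreover,
\begin{equation}\label{compare}
\mu_c(t,d)\leq\|d\|_{(t)}\leq\min\big\{\|d\|_{(0)},\sqrt{2/t}\,\|d\|_2\big\},\qquad t>0.
\end{equation}
Since $|\E_{k-1}d_k|^2\leq\E_{k-1}|d_k|^2$, centring satisfies
\begin{equation}\label{centre}
\|\mathring d\|_{(t)}\leq\sqrt3\,\|d\|_{(t)},\qquad\|\mathring d\|_2\leq\|d\|_2.
\end{equation}

\subsection{Cuculescu projections}
Let $(A_k)_{k\geq0}\subset\M$ be adapted and self-adjoint, with $A_{-1}=0$. Its Cuculescu projections \cite{Cuc} at level $\lambda>0$ are
$$q_{-1}=1,\qquad q_k=q_{k-1}\chi_{[-\lambda,\lambda]}(q_{k-1}A_kq_{k-1}).$$
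Put $p_k=q_{k-1}-q_k$. Then $\|q_kA_kq_k\|_\infty\leq\lambda$ and $|p_kA_kp_k|\geq\lambda p_k$. As $q_k$ commutes with $q_{k-1}A_kq_{k-1}$, telescoping gives
\begin{equation}\label{cuc}
\sum_{k\leq N}q_{k-1}(A_k-A_{k-1})q_{k-1}=q_NA_Nq_N+\sum_{k\leq N}p_kA_kp_k.
\end{equation}
The right hand side is block diagonal, so its norm is at most $\lambda+\sup_k\|A_k-A_{k-1}\|_\infty$.

\subsection{Triangular truncations}
Given a chain of projections $1=Q_0\geq\dots\geq Q_R\geq Q_{R+1}=0$, put $P_s=Q_s-Q_{s+1}$ and
$$\D(a)=\sum_{s=0}^RP_saP_s,\qquad \T(a)=\sum_{r>s}P_raP_s+\frac12\D(a)=\sum_{s=0}^R\Big(Q_s-\frac12P_s\Big)aP_s.$$
The map $\T$ is a contraction on $L_2$, and $\D$ is a contraction on $L_1$. For $a=a^*$,
\begin{equation}\label{tri}
\T(a)+\T(a)^*=a,\qquad \T(a)Q_s=\T(Q_saQ_s).
\end{equation}
If $\T'$ is the truncation along a chain which refines the given one, then
\begin{equation}\label{refine}
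\T(a)=\T'(a-\D(a))+\tfrac12\D(a).
\end{equation}
The next lemma is \cite[Proposition 1.4 of the arXiv version]{R05}. It is stated there for positive $v_k$ and with the full diagonal; linearity and \eqref{cheb} give the present form.

\begin{lem}\label{weak} If each $\T_k$ is the truncation along some finite chain, then $\mu_c(t,(\T_kv_k)_k)\lesssim t^{-1}\|v\|_1$ for all $t>0$ and all sequences $v\subset L_1(\M)$.
\end{lem}

\section{Weighted estimates for square functions}\label{weighted}

This section contains three estimates for the norms $\|\cdot\|_{(t)}$. The first says that the logarithmic bound in \eqref{old} survives multiplication by monotone predictable projections.

\begin{prop}\label{log} Let $\|x\|_\infty\leq H$ and $\|x\|_2^2\leq H^2T$, and let $(e_k)$ be an increasing predictable sequence of projections. Then
$$\|(d_kx\cdot e_k)_k\|_{(t)}\lesssim H\log(3T/t),\qquad 0<t\leq T.$$
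\end{prop}

The second is the sub-Gaussian estimate at a single scale.

\begin{prop}\label{gauss} Let $0\leq x\in\M$ and $t>0$, and suppose that $\lambda^2=(S\mu^2(x))(t)$ is finite. Then $dx=y+y^*$ for a difference sequence $y$ with $\|y\|_{(t)}\lesssim\lambda$.
\end{prop}

The third is a variant of Randrianantoanina's $K$-closedness theorem for the couple $(\mathsf h_2^c,\mathsf h_\infty^c)$, and its proof follows the same idea \cite{RJones}. Related arguments appear in \cite{JOWZ,Moy}.

\begin{prop}\label{cut} Let $d$ be a difference sequence with $\|d\|_{(t)}\leq\lambda$, where $t,\lambda>0$. Then $d=d'+d''$ for difference sequences with $\|d'\|_{(0)}\lesssim\lambda$ and $\|d''\|_2\lesssim\lambda\sqrt t$.
\end{prop}

We begin with three lemmas. The first two are a Carleson estimate and a stopping construction for a weight. They play the role of the maximal function in the weighted inequality of Chang, Wilson and Wolff \cite{CWW}.

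\begin{lem}\label{carleson} If $x\in L_2(\M)$ and $(B_k)$ is an increasing adapted sequence of projections with $\tau(B_k)\leq s$, then
$$\sum_k\|d_kx\cdot B_k\|_2^2\lesssim\int_0^s\mu^2(r,x)\,dr.$$
\end{lem}
\begin{proof} Write $x=x'+x''$ with $\|x'\|_2^2\leq\int_0^s\mu^2(x)$ and $\|x''\|_\infty\leq\mu(s,x)$. The contribution of $x'$ is at most $\|x'\|_2^2$. Put $b_n=B_n-B_{n-1}$, with $B_{-1}=0$. The elements $d_kx''\cdot b_n$, $k\geq n$, are orthogonal in $L_2$, so
$$\sum_k\|d_kx''\cdot B_k\|_2^2=\sum_n\sum_{k\geq n}\|d_kx''\cdot b_n\|_2^2=\sum_n\|(x''-\E_{n-1}x'')b_n\|_2^2\leq4s\mu^2(s,x).$$
This is at most $4\int_0^s\mu^2(x)$.
\end{proof}

\begin{lem}\label{stop} Let $t>0$ and $W\in\W_t$, and let $(e_k)$ be an increasing predictable sequence of projections. There are projections $B_k^s\in\M_k$, $s,k\geq0$, increasing in both indices, such that $B_k^0=0$, $B_k^s\leq e_k$ and
$$\tau(B_k^s)\leq2^{s+2}t,\qquad \big\|(e_k-B_k^s)\widehat W_k^{\frac12}\big\|_\infty^2\leq2^{1-s}t^{-1}.$$
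\end{lem}
\begin{proof} Let $(e_k')$ be any increasing adapted sequence of projections and let $\lambda>0$. Set $G_{-1}=0$ and $G_k=G_{k-1}+b_k$, where
$$b_k=\chi_{(\lambda,\infty)}\big((e_k'-G_{k-1})(\E_kW)(e_k'-G_{k-1})\big).$$
Then $G_k\leq e_k'$, and the compression of $\E_kW$ to $e_k'-G_k$ is at most $\lambda$. The $b_k$ are mutually orthogonal, so $\lambda\sum_k\tau(b_k)\leq\sum_k\tau(b_kW)\leq1$.

Take $\lambda=2^{-r}t^{-1}$. Denote the resulting projections by $G_k^r$ when $e_k'=e_k$, and by $\widetilde G_k^r$ when $e_k'=e_{k+1}$. Then $B_k^s=\bigvee_{1\leq r\leq s}(G_k^r\vee\widetilde G_{k-1}^r)$ has the stated properties.
\end{proof}

\begin{lem}\label{minimax} Let $d$ be a self-adjoint difference sequence with $\|d\|_2<\infty$, and let $t\geq0$. Suppose that for each $W\in\W_t$ there is an adapted $v\subset(L_2+L_\infty)(\M)$ with $d=v+v^*$ and $\sum_k\|v_k\widehat W_k^{1/2}\|_2^2\leq\lambda^2$. Then $d=y+y^*$ for a difference sequence $y$ with
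$$\|y\|_{(t)}\leq\sqrt3\,\lambda,\qquad\|y\|_2\leq\|d\|_2.$$
\end{lem}
\begin{proof} Let $\mathcal Y$ be the set of adapted $y$ with $y+y^*=d$ and $\|y\|_2\leq\|d\|_2$. It is a weakly compact convex subset of a Hilbert space. Put $\Psi(y,W)=\sum_k\tau(\widehat W_k|y_k|^2)$.

Fix $W$. Let $L$ and $R$ be left and right multiplication by $\widehat W_k$ on $L_2(\M_k)$; these are commuting positive operators. Set $y_k=\varphi(L,R)d_k$, where $\varphi(a,b)=a/(a+b)$ and $\varphi(0,0)=\frac12$. Then $y_k^*=\varphi(R,L)d_k$, so $y\in\mathcal Y$. Since $b\varphi(a,b)$ is symmetric, $y_k\widehat W_k\in L_1\cap L_2$ is self-adjoint. On the other hand, $v_k-y_k$ is skew-adjoint. Therefore ${\rm Re}\,\tau(\widehat W_ky_k^*(v_k-y_k))=0$, and $\Psi(y,W)\leq\Psi(v,W)\leq\lambda^2$.

The function $\Psi$ is convex and weakly lower semicontinuous in $y$, and affine in $W$. The minimax theorem \cite{Fan} gives a single $y\in\mathcal Y$ with $\Psi(y,W)\leq\lambda^2$ for all $W\in\W_t$. By \eqref{dual} and \eqref{centre}, $\mathring y$ is the required sequence.
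\end{proof}

\begin{proof}[Proof of Proposition \ref{log}] Fix $W\in\W_t$ and take $B_k^s$ from Lemma \ref{stop}. Let $m\geq0$ be the least integer with $2^mt\geq T$, and write
$$e_k=\sum_{s<m}(B_k^{s+1}-B_k^s)+(e_k-B_k^m).$$
By Lemmas \ref{carleson} and \ref{stop},
$$\sum_k\big\|d_kx\,(B_k^{s+1}-B_k^s)\widehat W_k^{\frac12}\big\|_2^2\lesssim2^{-s}t^{-1}\cdot2^stH^2=H^2.$$
The corresponding sum for $e_k-B_k^m$ is at most $2^{1-m}t^{-1}\|x\|_2^2\leq2H^2$. The triangle inequality and \eqref{dual} give the bound $c_{\rm abs}(m+1)H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gauss}] Assume first that $0\neq x\in L_2(\M)$. Fix $W\in\W_t$ and apply Lemma \ref{stop} with $e_k=1$. For each $k$, let $\T_k$ be the truncation along the chain $Q_s=1-B_k^s$, $0\leq s\leq R$, and set
$$v_k=\T_k(d_kx)^*=\sum_{s=0}^RP_s\,d_kx\,\Big(Q_s-\frac12P_s\Big).$$
Then $dx=v+v^*$. The summands have orthogonal left supports, and $P_s\leq B_k^{s+1}$ for $s<R$. Lemmas \ref{carleson} and \ref{stop} yield
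$$\sum_k\big\|v_k\widehat W_k^{\frac12}\big\|_2^2\lesssim\sum_{s\geq0}\frac1{2^st}\int_0^{2^{s+3}t}\mu^2(r,x)\,dr+\frac{\|x\|_2^2}{2^Rt}\lesssim\int_0^\infty\frac{\mu^2(r,x)}{\max\{t,r\}}\,dr=\lambda^2,$$
provided $R$ is large. Lemma \ref{minimax} now applies.

In general, dominated convergence gives $\|x\|_\infty=\varepsilon_0>\varepsilon_1>\dots\to0$ such that $(S\mu^2(\min\{x,\varepsilon_n\}))(t)\leq4^{-n}\lambda^2$. The operators $\min\{x,\varepsilon_n\}-\min\{x,\varepsilon_{n+1}\}$ lie in $L_2(\M)$, and they sum to $x$ in the uniform norm. Apply the first case to each of them and add the results.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cut}] The hypothesis gives $\tau((\Sigma_N(d)-\lambda^2)_+)\leq t\lambda^2$. For positive operators $a_i$ we have $\mu(\bigoplus a_i)\prec\prec\mu(\sum a_i)$, because $\bigoplus a_i$ is the diagonal of the matrix $(a_i^{1/2}a_j^{1/2})$. Hence
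\begin{equation}\label{super}
\sum_k\tau\big((|d_k|^2-\lambda^2)_+\big)+\sum_k\tau\big((\E_{k-1}|d_k|^2-\lambda^2)_+\big)\leq t\lambda^2.
\end{equation}
Put $v_k=\rho_kd_k\pi_k$, where $\rho_k=\chi_{[0,2\lambda^2]}(d_kd_k^*)$ and $\pi_k=\chi_{[0,2\lambda^2]}(\E_{k-1}|d_k|^2)$. Since $s\leq2(s-\lambda^2)$ for $s>2\lambda^2$, it follows from \eqref{super} that
$$\|d-v\|_2^2\leq\sum_k\big(\|(1-\rho_k)d_k\|_2^2+\|d_k(1-\pi_k)\|_2^2\big)\leq2t\lambda^2.$$
By \eqref{compare}, $\|v\|_{(t)}\leq3\lambda$. Thus the increasing sequence $A_k=\Sigma_k(v)$ satisfies $\tau((A_k-9\lambda^2)_+)\leq9t\lambda^2$. Its increments are at most $4\lambda^2$.

Let $(q_k)$ be its Cuculescu projections at level $18\lambda^2$, and put $v_k'=v_kq_{k-1}$. By \eqref{cuc}, $\|v'\|_{(0)}^2\leq22\lambda^2$. The projection $e=1-q_N$ has finite trace, and
$$18\lambda^2\tau(e)\leq\tau(eA_N)\leq9\lambda^2\tau(e)+9t\lambda^2.$$
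So $\sum_{k\leq N}\|v_k-v_k'\|_2^2\leq\tau(eA_N)\leq18t\lambda^2$. By \eqref{centre}, we may take $d'=\mathring v'$.
\end{proof}

\section{Decomposition of bounded integrable martingales}\label{atoms}

Here we construct one splitting which has the weak type bound at infinity and the logarithmic bound at zero. Property (iii) below will ensure that infinite sums of such splittings are still difference sequences.

\begin{prop}\label{atom} Let $0\leq x\leq H$ and $\tau(x)\leq HT$. Then $dx=y+y^*$ for a difference sequence $y$ such that
\begin{enumerate}[\rm (i)]
\item $\mu_c(t,y)\lesssim HT/t$ for $t>0$;
\item $\|y\|_{(t)}\lesssim H\log(3T/t)$ for $0<t\leq T$;
\item $\|y_k\|_1\lesssim(k+1)^5HT$ for $k\geq0$.
\end{enumerate}
\end{prop}

After scaling $x$ and the trace, we assume throughout this section that $H=T=1$. Write $x_k=\E_kx$ and $d_k=d_kx$. The large jumps at level $2^{-n}$ are measured by
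$$J_k^0=0,\qquad J_k^n=d_k\,(2^{-n}+x_k+x_{k-1})^{-1}d_k,\quad n\geq1.$$
These operators are positive, adapted and \emph{increasing in $n$}.

\begin{lem}\label{jumps} Let $n\geq1$ and $\lambda=2^{-n}$, and let $(q_k)$ be the Cuculescu projections of $(x_k)$ at level $\lambda$. Put $c_k=q_{k-1}(d_k-J_k^n)q_{k-1}$. Then $\tau(1-q_k)\leq\lambda^{-1}$ and
$$\sum_k\tau(q_{k-1}J_k^n)\leq10,\qquad\|c_k\|_\infty\leq3\lambda,\qquad\|c\|_2^2\leq60\lambda.$$
\end{lem}
\begin{proof} Write $J_k=J_k^n$, $V_k=\lambda+2x_{k-1}$ and $Z_k=V_k+d_k=\lambda+x_k+x_{k-1}$. Then
\begin{equation}\label{algebra}
d_k-J_k=d_kZ_k^{-1}V_k=V_k-V_kZ_k^{-1}V_k.
\end{equation}
As $V_k\leq2Z_k$, this gives $-V_k\leq d_k-J_k\leq V_k$. In particular, $J_k\leq Z_k$ and $\|c_k\|_\infty\leq\|q_{k-1}V_kq_{k-1}\|_\infty\leq3\lambda$.

With $p_k=q_{k-1}-q_k$, we have $\lambda\sum_k\tau(p_k)\leq\sum_k\tau(p_kx_k)\leq\tau(x)\leq1$. Since $p_kx_{k-1}p_k\leq\lambda p_k$, it follows that
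\begin{equation}\label{j1}
\sum_k\tau(p_kJ_k)\leq\sum_k\tau(p_kZ_k)\leq3.
\end{equation}

For $k\geq1$ and $0\leq s\leq1$, let $\psi(s)=\tau(\log(1+\lambda^{-1}(x_{k-1}+sd_k)))$ and $R_s=(\lambda+x_{k-1}+sd_k)^{-1}$. Then $\psi'(0)=\tau(R_0d_k)=0$, because $R_0\in\M_{k-1}$. Since $R_s\geq Z_k^{-1}$,
$$-\psi''(s)=\tau(R_sd_kR_sd_k)\geq\big\|Z_k^{-\frac12}d_kZ_k^{-\frac12}\big\|_2^2.$$
Taylor's formula and summation over $k$ give
$$\sum_{k\geq1}\big\|Z_k^{-\frac12}d_kZ_k^{-\frac12}\big\|_2^2\leq2\tau(\log(1+\lambda^{-1}x_0))\leq2\lambda^{-1}.$$
We have $\|Z_k^{1/2}q_k\|_\infty^2\leq3\lambda$, and so $\sum_{k\geq1}\tau(q_kJ_k)=\sum_{k\geq1}\|Z_k^{-1/2}d_kq_k\|_2^2\leq6$. Together with \eqref{j1} and $J_0\leq x_0$, this proves the bound $10$.

Finally, $\|Z_k^{-1/2}V_kq_{k-1}\|_\infty^2\leq2\|q_{k-1}V_kq_{k-1}\|_\infty\leq6\lambda$. The first equality in \eqref{algebra} then gives $\|c_k\|_2^2\leq6\lambda\tau(q_{k-1}J_k)$.
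\end{proof}

The next lemma is a Gundy decomposition with prescribed jump part. The use of a second family of Cuculescu projections to make the good part bounded is due to Parcet and Randrianantoanina \cite{PR}.

\begin{lem}\label{gundy} There are self-adjoint difference sequences $\alpha^n$, $n\geq0$, with $\alpha^0=dx$, and projections $Q_k^n\in\M_{k-1}$, $n\geq1$, decreasing in both indices, such that
\begin{enumerate}[\rm (a)]
\item $\alpha^n$ is the difference sequence of an element of $\M$ of norm at most $7\cdot2^{-n}$, and $\|\alpha^n\|_2^2\leq60\cdot2^{-n}$, $\|\alpha_k^n\|_1\leq22$;
\item $\tau(1-Q_k^n)\leq122\cdot2^n$ and $\sum_k\tau(Q_k^nJ_k^n)\leq10$;
\item $\|Q_k^m(\alpha_k^l-\alpha_k^n)Q_k^m\|_1\leq2\tau(Q_k^m(J_k^n-J_k^l))$ for $0\leq l<n\leq m$.
\end{enumerate}
\end{lem}
\begin{proof} Fix $n\geq1$ and keep the notation of Lemma \ref{jumps}. The difference sequence $\mathring c_k=q_{k-1}(d_k-\mathring J_k^n)q_{k-1}$ satisfies $\|\mathring c_k\|_\infty\leq6\lambda$, $\|\mathring c\|_2^2\leq60\lambda$ and $\|\mathring c_k\|_1\leq22$. Let $(\pi_k)$ be the Cuculescu projections of its partial sums at level $\lambda$, and put $\alpha_k^n=\pi_{k-1}\mathring c_k\pi_{k-1}$. Identity \eqref{cuc} gives (a), and also
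$$\lambda^2\tau(1-\pi_N)\leq\Big\|\sum_{k\leq N}\alpha_k^n\Big\|_2^2\leq60\lambda.$$
Thus $r_k^n=q_{k-1}\wedge\pi_{k-1}$ satisfies $\tau(1-r_k^n)\leq61\cdot2^n$, and (b) holds for $Q_k^n=\bigwedge_{1\leq i\leq n}r_k^i$.

For $0\leq n\leq m$ we have $Q_k^m\alpha_k^nQ_k^m=Q_k^m(d_k-\mathring J_k^n)Q_k^m$. This gives (c), since $J_k^n-J_k^l\geq0$ and $Q_k^m$ is predictable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{atom}] \emph{Step 1: the construction.} For $l\geq0$, define
$$a_k^l=0\ \ (k<l),\qquad a_l^l=\alpha_l^l,\qquad a_k^l=\alpha_k^l-\alpha_k^{l+1}\ \ (k>l).$$
Then $d_k=\sum_{l\leq k}a_k^l$ and $\|a^l\|_2\lesssim2^{-l/2}$. By Lemma \ref{gundy}, the sequence $w_k^l=Q_k^{l+1}a_k^lQ_k^{l+1}$ has $\|w^l\|_1\leq42$. So the numbers
$$\nu_l(n)=\sum_k\tau(Q_k^n|w_k^l|),\qquad n\geq l+1,$$
decrease in $n$ and lie in $[0,42]$. Let $\Gamma_l$ consist of $l+1$ and of all $n>l+1$ with
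$$\lfloor(l+1)^4\nu_l(n)\rfloor<\lfloor(l+1)^4\nu_l(n-1)\rfloor.$$
Then $|\Gamma_l|\lesssim(l+1)^4$. Let $\T_{l,k}$ be the truncation along the chain formed by $1$, $(Q_k^n)_{n\in\Gamma_l}$ and $0$, and put
$$y_k=\sum_{l\leq k}\T_{l,k}(a_k^l).$$
The chains are predictable, so $y$ is a difference sequence. By \eqref{tri}, $y+y^*=dx$. Also $\|y\|_2\lesssim1$.

\emph{Step 2: proof of {\rm (ii)} and {\rm (iii)}.} The sequence $(\T_{l,k}(a_k^l))_k$ is a sum of at most $|\Gamma_l|+1$ sequences of the form $(\theta_ka_k^l(e_k-e_k'))_k$. Here $\theta_k$ are predictable contractions, and $(e_k)$, $(e_k')$ are increasing predictable sequences of projections. As $\|a_k^l\|_1\leq44$, this gives (iii). Proposition \ref{log} applies to $\alpha^n$ with $H=8\cdot2^{-n}$ and $T=2^n$. Hence, for $0<t\leq1$,
$$\|y\|_{(t)}\lesssim\sum_{l\geq0}(l+1)^42^{-l}\log(6\cdot2^l/t)\lesssim\log(3/t).$$

\emph{Step 3: proof of {\rm (i)}.} Fix $m\geq1$. For $l<m$, let $n(l)$ be the largest element of $\Gamma_l$ not exceeding $m$. Then $\nu_l(n(l))-\nu_l(m)\leq(l+1)^{-4}$. For a projection $P$ we have $\|wP\|_1\leq\|w\|_1^{1/2}\tau(P|w|)^{1/2}$. Taking $w=w_k^l$ and $P=Q_k^{n(l)}-Q_k^m$, and using the Cauchy-Schwarz inequality in $k$, we obtain
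\begin{equation}\label{straddle}
\sum_k\big\|Q_k^{n(l)}a_k^lQ_k^{n(l)}-Q_k^ma_k^lQ_k^m\big\|_1\lesssim(l+1)^{-2}.
\end{equation}
For each $k$, Lemma \ref{gundy}(c) and telescoping in $l$ give
$$\sum_{l<m}\big\|Q_k^m(a_k^l-\delta_{kl}\alpha_k^m)Q_k^m\big\|_1\leq2\tau(Q_k^mJ_k^m).$$
Set $v_k^l=Q_k^{n(l)}a_k^lQ_k^{n(l)}-\delta_{kl}Q_k^m\alpha_k^mQ_k^m$. The last estimate, \eqref{straddle} and Lemma \ref{gundy}(b) show that $\sum_{l<m}\|v^l\|_1\lesssim1$.

Let $Q=\bigwedge_kQ_k^m$, so that $\tau(1-Q)\leq122\cdot2^m$. Since $Q\leq Q_k^{n(l)}$, it follows from \eqref{tri} that
$$y_kQ=\Big(b_k+\sum_{l<m}\T_{l,k}(v_k^l)\Big)Q,\qquad b_k=\sum_{l\geq m}\T_{l,k}(a_k^l)+\chi_{\{k<m\}}\T_{k,k}(Q_k^m\alpha_k^mQ_k^m).$$
Here $\|b\|_2\lesssim2^{-m/2}$. Let $\T_k'$ be the truncation along the chain $1\geq Q_k^1\geq\dots\geq Q_k^m\geq0$, refined so as to contain $Q_k^n$ for all $n\in\bigcup_{l<m}\Gamma_l$. By \eqref{refine},
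$$\sum_{l<m}\T_{l,k}(v_k^l)=\T_k'(v_k')+v_k'',\qquad\text{where }\|v'\|_1+\|v''\|_1\lesssim1.$$
The sequence $(y_k(1-Q))_k$ has $\mu_c$ equal to zero at $122\cdot2^m$. Therefore \eqref{subadd}, \eqref{cheb} and Lemma \ref{weak} give $\mu_c(125\cdot2^m,y)\lesssim2^{-m}$. This proves (i) for $t\geq250$. For smaller $t$, we use $\mu_c(t,y)\leq t^{-1/2}\|y\|_2\lesssim t^{-1}$.
\end{proof}

\section{Proof of the main result}\label{suff}

We now glue the splittings of the last two sections. The regrouping of geometric scales below is in the spirit of $K$-divisibility \cite{BK}, though no result from that theory is needed. Denote the left hand side of \eqref{crit} by $\Theta(t,u)$, and put $F=Cf$.

\begin{proof}[Proof of Theorem \ref{main}, {\rm (ii)}$\Rightarrow${\rm (i)}] \emph{Step 1: reductions.} We may take $K_2=1$. It suffices to prove the following claim: if $x\geq0$ and $\mu(x)\prec\prec f$, then $dx=y+y^*$ for a difference sequence $y$ with
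\begin{equation}\label{claim}
\mu_c(2t,y)\lesssim g(t),\qquad t>0.
\end{equation}
Indeed, a general $x$ is a combination, with coefficients $\pm1,\pm i$, of four positive operators submajorized by $x$. The claim and \eqref{subadd} then give $dx=y+z$ with $\mu_c(8t,y)+\mu_r(8t,z)\lesssim g(t)$. Since $f(t)\leq F(t)\leq8F(8t)$, we have $\Theta(t,u)\lesssim\Theta(8t,8u)$. Hence $g(8\,\cdot)$ also satisfies \eqref{crit}, with an absolute constant. Using it in place of $g$ removes the dilation.

Taking $u=t$ in \eqref{crit} shows that $F\leq2g$, that $g(0+)=\infty$, and that $f$ vanishes at infinity. For $s\geq u$ we have $F^2(s)\leq2(u/s)^2F^2(u)+\frac2s\int_u^sf^2$. Therefore
\begin{equation}\label{hardy}
\int_u^\infty F^2(s)\frac{ds}s\leq F^2(u)+2\int_u^\infty f^2(s)\frac{ds}s\lesssim g^2(u).
\end{equation}

\emph{Step 2: layers of $x$.} The numbers $M_i=\int_0^\infty(f-2^{-i})_+$, $i\in\mathbb Z$, are finite and increasing, and they tend to $0$ as $i\to-\infty$. Put $I_n=\{i:2^n\leq M_i<2^{n+1}\}$. From now on, $n$ runs over the integers with $I_n\neq\emptyset$. Set
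$$x^n=\sum_{i\in I_n}\big((x-2^{-i})_+-(x-2^{1-i})_+\big),\qquad H_n=2^{1-\min I_n},\qquad T_n=2^{n+1}/H_n.$$
Since $\tau((x-2^{-i})_+)\leq M_i$, we have $x=\sum_nx^n$ in $L_1+L_\infty$, $0\leq x^n\leq H_n$ and $\tau(x^n)\leq H_nT_n$. The $H_n$ are strictly decreasing powers of $2$, and the $T_n$ are strictly increasing powers of $2$.

We check that $H_n\leq2F(T_n)$. This is clear if $f(T_n)\geq H_n/2$. Otherwise $(f-H_n/2)_+$ is supported in $(0,T_n)$, and $T_nF(T_n)\geq M_{\min I_n}\geq2^n=H_nT_n/2$. Summing geometric series, we get
\begin{equation}\label{layers}
\sum_{T_n>t}H_n\leq4F(t),\qquad 2^n\leq tF(t)\ \text{ whenever }T_n\leq t.
\end{equation}
As $\int_t^uF(s)\frac{ds}s=F(t)-F(u)+\int_t^uf(s)\frac{ds}s$, it follows that
\begin{equation}\label{logsum}
\sum_{t<T_n\leq u}H_n\log\frac{3T_n}t\lesssim F(t)+\int_t^uF(s)\frac{ds}s\lesssim g(t)+\sqrt{\frac ut}\,g(u).
\end{equation}

Write $dx^n=y^n+(y^n)^*$ as in Proposition \ref{atom}. By part (iii) of that proposition, $\sum_{T_n\leq t}y^n$ converges termwise in $L_1$. If this sum is not empty, let $m$ be its largest index. Apply \eqref{subadd} with $t_n=\frac t42^{(n-m)/2}$. Part (i) and \eqref{layers} give
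\begin{equation}\label{head}
\mu_c\Big(t,\sum_{T_n\leq t}y^n\Big)\lesssim\frac{2^m}t\lesssim g(t).
\end{equation}

\emph{Step 3: scales of $g$.} For $j\in\mathbb Z$, let
$$u_j=\sup\{u>0:\sqrt u\,g(u)\leq2^j\}\in[0,\infty],\qquad\sup\emptyset=0.$$
Suppose that $u_j=\infty$ for every $j$. Then $\liminf_{u\to\infty}\sqrt u\,g(u)=0$, so Proposition \ref{atom}(ii) and \eqref{logsum} give $\sum_{T_n>t}\|y^n\|_{(t)}\lesssim g(t)$. By \eqref{head}, the sequence $y=\sum_ny^n$ satisfies \eqref{claim}.

Assume from now on that some $u_j$ is finite. Monotonicity of $g$ gives
\begin{equation}\label{uj}
\sqrt{u_j}\,g(u_j)=2^j\quad\text{if }0<u_j<\infty,
\end{equation}
and consequently $u_{j-1}\leq u_j/4$. Thus $u_j\to0$ as $j\to-\infty$. Clearly $u_j\to\infty$ as $j\to\infty$, so the intervals $(u_{j-1},u_j]$ cover $(0,\infty)$. We use the convention $g(\infty)=0$. For $t\in(0,\infty)$ with $u_{j-1}\leq t\leq u_j$, we have
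\begin{equation}\label{block}
2^j\leq2\sqrt t\,g(t),\qquad\sum_{t<T_n\leq u_j}H_n\log\frac{3T_n}t\lesssim g(t).
\end{equation}
The second estimate is \eqref{logsum} with $u=u_j$. If $u_j=\infty$, we instead let $u\to\infty$ within the set defining $u_j$.

\emph{Step 4: truncation of the layers.} Let $u_{j-1}<T_n\leq u_j$. If $u_{j-1}=0$, put $\bar y^n=y^n$ and $r^n=0$. Otherwise, Proposition \ref{cut} at $t=u_{j-1}$ gives $y^n=\bar y^n+r^n$ with
$$\|\bar y^n\|_{(0)}\lesssim\ell_n,\qquad\|r^n\|_2\lesssim\sqrt{u_{j-1}}\,\ell_n,\qquad\ell_n=H_n\log\frac{3T_n}{u_{j-1}}.$$
For $0<u_{j-1}<\infty$, let $L_j$ be the sum of these $\ell_n$ over $u_{j-1}<T_n\leq u_j$. By \eqref{block}, $L_j\lesssim g(u_{j-1})$. We claim that, whenever $u_j>0$,
\begin{equation}\label{sums}
\sum_{T_n\leq u_j}\|r^n\|_2\lesssim2^j,\qquad\sum_{T_n>u_j}\|\bar y^n\|_{(0)}\lesssim g(u_j).
\end{equation}
The first bound follows from $\sqrt{u_{i-1}}L_i\lesssim2^i$. For the second, consider $i>j$ with $u_{i-1}<\infty$. If $g(u_i)\leq g(u_{i-1})/2$, then $L_i\lesssim g(u_{i-1})-g(u_i)$, and these differences sum to at most $g(u_j)$. Otherwise $u_i\leq16u_{i-1}$ by \eqref{uj}, so $L_i\lesssim\sum_{u_{i-1}<T_n\leq u_i}H_n$. By \eqref{layers}, these sums add up to at most $4F(u_j)\leq8g(u_j)$.

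Put $\bar y=\sum_n\bar y^n$. For finite $t\in(u_{j-1},u_j]$,
$$\bar y-\sum_{T_n\leq t}y^n=\sum_{t<T_n\leq u_j}y^n-\sum_{T_n\leq u_j}r^n+\sum_{T_n>u_j}\bar y^n.$$
By Proposition \ref{atom}(ii), \eqref{block}, \eqref{sums} and \eqref{compare}, the three series on the right converge absolutely in $\|\cdot\|_{(t)}$. So $\bar y$ is a well defined difference sequence, and
\begin{equation}\label{bary}
\Big\|\bar y-\sum_{T_n\leq t}y^n\Big\|_{(t)}\lesssim g(t).
\end{equation}

\emph{Step 5: the remainder at one scale.} Let $h=dx-\bar y-\bar y^*$. We show that, for each $j$ with $u_j>0$, there are difference sequences $a^j=(a^j)^*$ and $b^j$ such that
\begin{equation}\label{ab}
h=a^j+b^j+(b^j)^*,\qquad\|a^j\|_2\lesssim2^j,\qquad\|b^j\|_{(0)}\lesssim g(u_j).
\end{equation}
With $x'=\sum_{T_n>u_j}x^n$, we have
$$h=\sum_{T_n\leq u_j}\big(r^n+(r^n)^*\big)+dx'-\sum_{T_n>u_j}\big(\bar y^n+(\bar y^n)^*\big).$$
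By \eqref{sums}, only $dx'$ needs attention, and $x'=0$ if $u_j=\infty$. If $u_j<\infty$, then $\mu(x')\leq\min\{4F(u_j),F\}$. Hence $(S\mu^2(x'))(u_j)\lesssim g^2(u_j)$ by \eqref{hardy}. Propositions \ref{gauss} and \ref{cut} at $t=u_j$, together with \eqref{uj}, split $dx'$ as required.

\emph{Step 6: the remainder at all scales.} For $0<u_j<\infty$, let $\lambda_j$ be $g(u_j)$ rounded up to a power of $2$. For $u_j=\infty$, let $\lambda_j=0$. Let $\mathcal J$ be the set of $j$ with $u_j>0$ such that $u_{j-1}=0$ or $\lambda_j<\lambda_{j-1}$. Since $g(0+)=\infty$, every $\lambda_j$ equals $\lambda_i$ for some $i\in\mathcal J$ with $i\leq j$.

If $i<j$ are consecutive in $\mathcal J$, then $a^j-a^i=(b^i-b^j)+(b^i-b^j)^*$. Lemma \ref{minimax} with $t=0$ gives a difference sequence $c^j$ with
$$a^j-a^i=c^j+(c^j)^*,\qquad\|c^j\|_2\lesssim2^j,\qquad\|c^j\|_{(0)}\lesssim\lambda_i.$$
If $\mathcal J$ has a least element $j$, put $c^j=a^j/2$. If it has a greatest element $j$, put $b=b^j$; otherwise put $b=0$. Define $w=b+\sum_{i\in\mathcal J}c^i$. For finite $t\in(u_{j-1},u_j]$,
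$$\sum_{i\in\mathcal J,\,i\leq j}\|c^i\|_2\lesssim2^j\lesssim\sqrt t\,g(t),\qquad\|b\|_{(0)}+\sum_{i\in\mathcal J,\,i>j}\|c^i\|_{(0)}\lesssim\lambda_j\lesssim g(t).$$
So the series converges and $\|w\|_{(t)}\lesssim g(t)$.

By \eqref{ab}, $a^j\to0$ as $j\to-\infty$ if $\mathcal J$ is unbounded below, and $b^j\to0$ as $j\to\infty$ if $\mathcal J$ is unbounded above. In every case, telescoping gives $h=w+w^*$. Thus $y=\bar y+w$ satisfies $dx=y+y^*$. Estimate \eqref{claim} follows from \eqref{head}, \eqref{bary}, \eqref{compare} and \eqref{subadd}.
\end{proof}

\section{The criterion is necessary}\label{nec}

In this section we assume only that, whenever $\mu(x)\leq f$, there are sequences $y,z$ with $dx=y+z$, $\mu_c(y)\leq g$ and $\mu_r(z)\leq g$. The two lemmas below then give \eqref{crit} with an absolute constant. Applied to $K_1g$, they complete the proof of Theorem \ref{main}.

\begin{lem}\label{comm} For $t>0$, we have $(Cf)(t)+(C^*f^2)^{1/2}(t)\lesssim g(t)$.
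\end{lem}
\begin{proof} In a commutative algebra $\mu_r=\mu_c$, so the assumption gives $\mu_c(2t,dx)\leq2g(t)$. Take $x=f$ on $(0,4t)$, with $\M_0=\mathbb C$ and $\M_1=L_\infty(0,4t)$. Then $d_0x=(Cf)(4t)$, whence $(Cf)(t)\leq4(Cf)(4t)\leq8g(t)$.

Next, let $t_n=2^{n+2}t$ and $\M=L_\infty(0,t_N)$. For $k\leq N$, let $\M_k$ consist of the functions which are constant on $(0,t_{N-k})$, and let $\M_{N+1}=\M$. Put $x=0$ on $(0,t_0)$, and $x=\gamma_n=(-1)^nf(t_n)$ on $(t_{n-1},t_n)$. Let $m_n$ be the mean of $x$ over $(0,t_n)$, and $\delta_n=m_n-m_{n-1}$. On $(0,t_0)$ the square function is at least $(\sum_{n=1}^N\delta_n^2)^{1/2}$, so this number is at most $2g(t)$. Since $\gamma_n=2m_n-m_{n-1}$,
$$f(t_n)\leq|\gamma_{n+1}-\gamma_n|=|2\delta_{n+1}-\delta_n|,\qquad1\leq n<N.$$
Letting $N\to\infty$, we get $(C^*f^2)(8t)\leq\sum_{n\geq1}f^2(t_n)\leq36g^2(t)$. The integral over $(t,8t)$ is at most $3f^2(t)\lesssim g^2(t)$.
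\end{proof}

The middle term of \eqref{crit} comes from the triangular truncation of matrices. This operator also underlies the lower bounds in \cite{JX,JSWZ,STZ}. Here the size of the matrix encodes the ratio $u/t$.

\begin{lem}\label{matrix} For $0<t\leq u$, we have $\int_t^uf(s)\frac{ds}s\lesssim g(t)+\sqrt{u/t}\,g(u)$.
\end{lem}
\begin{proof} Choose an integer $N$ with $2u/t\leq N\leq3u/t$. Let $\M=M_N(\mathbb C)$, with trace $\tau=2t\,{\rm Tr}$. Put $P_k=e_{11}+\dots+e_{kk}$, and let $\M_k$ be generated by $P_k\M P_k$ and the diagonal matrices. All sums over $j$ below run over $1\leq j<N/2$. Set $a_j=f(4tj)$ and $\theta_j=2\pi j/N$, and let $x$ be the circulant matrix
$$x_{lk}=\frac2N\sum_ja_j\sin((k-l)\theta_j).$$
It is normal, and its nonzero eigenvalues are among the $\pm ia_j$. So $\mu(x)\leq f$ and $\|x\|_\infty\leq f(t)$. Its diagonal vanishes, and hence $d_kx=P_kxe_{kk}+e_{kk}xP_k$ for $1\leq k\leq N$.

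Let $dx=y+z$ be a splitting as in the assumption. Minimal projections have trace $2t$, so $\|\sum_kz_kz_k^*\|_\infty\leq g^2(t)$. There is also a projection $p$ with ${\rm Tr}(1-p)\leq u/(2t)\leq N/4$ and $\sum_kp\,y_k^*y_k\,p\leq g^2(u)$. For the row vector $\xi=N^{-1/2}(1,\dots,1)$, we obtain
$$\sum_k\|\xi z_kp\|^2\leq g^2(t),\qquad\sum_k\|\xi y_kp\|^2\leq Ng^2(u),\qquad\sum_k\|\xi e_{kk}xP_kp\|^2\leq f^2(t).$$
Put $s_k=\sum_{l\leq k}x_{lk}$. As $\|\xi P_kxe_{kk}p\|^2=N^{-1}s_k^2p_{kk}$, it follows that
\begin{equation}\label{test}
\Big(\frac1N\sum_{k=1}^Ns_k^2p_{kk}\Big)^{\frac12}\leq g(t)+\sqrt Ng(u)+f(t).
\end{equation}

Summing the sines gives $s_k=A-\varepsilon_k$, where
$$A=\frac1N\sum_ja_j\cot\frac{\pi j}N,\qquad\varepsilon_k=\sum_j\frac{a_j\cos((k-\frac12)\theta_j)}{N\sin(\pi j/N)}.$$
The cosines are orthogonal in $k$, and $N\sin(\pi j/N)\geq2j$. Hence $\frac1N\sum_k\varepsilon_k^2\leq f^2(t)$. Since $\frac1N\sum_kp_{kk}\geq\frac34$, the left hand side of \eqref{test} is at least $\frac{\sqrt3}2A-f(t)$. Finally, $\cot\theta\geq\theta^{-1}-1$ on $(0,\pi/2]$, so
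$$\int_t^uf(s)\frac{ds}s\leq2f(t)+\sum_j\frac{a_j}j\lesssim f(t)+A.$$
The lemma follows from \eqref{test}, because $f(t)\lesssim g(t)$ by Lemma \ref{comm}.
\end{proof}

\section{Square function inequalities in quasi-Banach spaces}\label{appl}

\subsection{Solutions of the criterion}
The corollaries stated in the introduction are obtained by checking \eqref{crit}.

\begin{proof}[Proof of Corollary \ref{two}] Let $f=\mu(x)$. Since $(C^*f^2)(u)\leq f(u)(C^*f)(u)\leq(Sf)^2(t)$ for $t\leq u$, we have
\begin{equation}\label{thetaS}
\Theta(t,u)\leq2(Sf)(t).
\end{equation}
This proves (i). For (ii), let $g=(Sf^2)^{1/2}$. The first and third terms of $\Theta(t,u)$ are at most $g(t)$. By the Cauchy-Schwarz inequality, the second is at most $t^{-1/2}(\int_0^uf^2)^{1/2}\leq\sqrt{u/t}\,g(u)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{order}] Hardy's inequalities give $\|S\|_{L_p\to L_p}\leq p+p'$. Apply Corollary \ref{two}(i) for $p\leq4$, and Corollary \ref{two}(ii) for $p\geq4$. The matching lower bounds hold already for commutative martingales \cite{Bur}.
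\end{proof}

\begin{proof}[Proof of Corollary \ref{nogo}] Letting $u\to\infty$ in \eqref{crit} along a suitable sequence gives $Sf\leq K_2g$. The converse follows from \eqref{thetaS}. In the example, $g(t)=1/t$ for $t\geq1$. For $t<1$ we have $g(t)=1+\sqrt{\log(1/t)}$, whereas $(Sf)(t)=1+\log(1/t)$.
\end{proof}

The criterion also has solutions between the two in Corollary \ref{two}.

\begin{example}{\rm Let $f=\chi_{(0,1)}$ and $0<\delta<1$. Put
$$g_\delta(t)=\log\frac3{\max\{t,\delta\}}+\sqrt{\log\frac3t}\quad(t\leq1),\qquad g_\delta(t)=\frac1t+\sqrt{\frac\delta t}\quad(t>1).$$
Then \eqref{crit} holds uniformly in $\delta$. For $t\geq\delta$ this follows from \eqref{thetaS}. For $t<\delta$, set $\rho=\min\{u,\delta\}/t$; then $\Theta(t,u)\lesssim g_\delta(t)+\log\rho$ and $\sqrt{u/t}\,g_\delta(u)\geq\sqrt\rho$. So sub-Gaussian growth below the scale $\delta$ can be obtained at the price of the tail $\sqrt{\delta/t}$.}
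\end{example}

\subsection{Estimates in symmetric spaces}
Taking quasi-norms in Corollary \ref{two}(i) gives the following statement. In contrast with \cite[Theorem 7.4]{JSWZ}, the target need not be an interpolation space between $L_2$ and $L_\infty$.

\begin{thm}[Burkholder-Gundy inequality for pairs of spaces] Every $x\in\Lambda_{\log}(\M)$ has a splitting $dx=y+z$ into martingale differences such that
$$\|\mu_c(y)\|_{E_2}+\|\mu_r(z)\|_{E_2}\lesssim\|S\|_{E_1\to E_2}\|\mu(x)\|_{E_1}$$
for all symmetric quasi-Banach function spaces $E_1,E_2$ on $(0,\infty)$ with $S:E_1\to E_2$.
\end{thm}

This covers the pair $(L_1,L_{1,\infty})$. It also covers $(L_\Phi,L_{\Phi,\infty})$ for every Orlicz function $\Phi$ which is $q$-concave for some $q<\infty$, since $S$ is then bounded by \cite[Section 7.2]{JSWZ}. We finish with the reverse estimate, which follows by duality.

\begin{cor}\label{upper} Let $x\in(L_1+L_\infty)(\M)$ and $\sigma=\mu_c(dx)+\mu_r(dx)$. If $S\sigma$ is integrable on $(0,1)$, then $\mu(x)\prec\prec c_{\rm abs}S\sigma$. Consequently, $\mu^2(x)\prec\prec c_{\rm abs}(C^*\sigma)^2$.
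\end{cor}
\begin{proof} Let $\|w\|_\infty\leq1$ and $\|w\|_1\leq t$, so that $\mu(w)\prec\prec\chi_{(0,t)}$. Theorem \ref{main} and \eqref{thetaS} give $dw=y+z$ with $\mu_c(y)+\mu_r(z)\lesssim S\chi_{(0,t)}$. Apply the inequality $|\tau(a^*b)|\leq\int\mu(a)\mu(b)$ to columns and to rows. As $S$ has a symmetric kernel,
$$|\tau((\E_Nx)^*w)|=\Big|\sum_{k\leq N}\tau\big((d_kx)^*(y_k+z_k)\big)\Big|\lesssim\int_0^\infty\sigma\cdot S\chi_{(0,t)}=\int_0^tS\sigma.$$
Let $N\to\infty$ and take the supremum over $w$ to get the first assertion. The second follows because squaring preserves submajorization, $S=CC^*$, and $C$ has norm $2$ on $L_2(0,t)$.
\end{proof}

\end{document}
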